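# A cluster heat bath guided by several replicas provably accelerates low-temperature simulations of three-dimensional spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add one step to Parallel Tempering with Houdayer moves and an entropic reservoir (PTHR): an exact heat bath on the clusters defined by several independent configurations. For every sample and temperature, the step cannot increase the distance to equilibrium. For typical Gaussian samples of side $L$, it converts $O(\ln L)$ equilibrium configurations at $T_L\sim L^{-3/2}/\ln^2L$ into Boltzmann configurations at much lower temperatures, including the exact ground state. This costs $O(\ln L)$ sweeps. With the same reservoir, PTHR needs at least $L^{3/2-o(1)}$ sweeps and plain Parallel Tempering needs $\exp(L^{3/2-o(1)})$. In a layered ensemble with temperature chaos, the gain over PTHR at $T=0.2$ is exponential in $L$. All results are proved; we report no simulations.

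## 1. Introduction

Finding the ground state of a three-dimensional Ising spin glass is NP-hard [1], and low-temperature simulations are confined to small lattices. The standard tools are Parallel Tempering (PT) [2] and Population Annealing (PA) [3], sometimes combined with Houdayer's cluster move [4,5]. Chilin *et al.* [6] flip all Houdayer clusters at once and feed the highest temperature from a reservoir of fresh configurations. Their algorithm, PTHR, equilibrates Gaussian samples with $L=16$ down to $T=0.2$, which to our knowledge is the record. They measure speedups of about 10 over PT and about 64 over Ref. [5]. Tensor-network updates [7] and non-reversible simulated tempering [8] have also been applied in three dimensions. All these comparisons are numerical.

At $T=0$ there is a different tradition. Kawashima and Suzuki [9] grouped into block spins the sites whose relative orientation is the same in several configurations. Houdayer and Martin [10] built their genetic renormalization algorithm on this idea, and greedy cluster recombination remains competitive [11]. These methods are heuristic and do not sample the Boltzmann weight.

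Here we use the same blocks in an exact finite-temperature update, the *guided heat bath* (GHB). Its other ingredients are also known: Monte Carlo on cluster variables [12], decimation of spins with few neighbours [13], exact sampling of tractable subgraphs [14], and cluster moves as post-processing [15]. Our contribution is the proof that this combination outperforms PTHR by a factor that diverges with $L$, together with the description of the low-temperature measure on which the proof rests. We know of no earlier proof of a diverging cluster speedup for typical Gaussian samples on the cubic lattice.

Section 1.1 explains the idea and the scope of the results. Section 2 fixes the notation and Section 3 describes the algorithm. Section 4 compares it with PT, PA and PTHR on Gaussian samples. Section 5 treats temperature chaos, and Section 6 concludes. The Appendix proves the structure theorem used in Section 4.

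### 1.1. Computational challenge and strategy

Ref. [6] reports that the useful clusters shrink as $T\to0$, and that temperature chaos still determines which samples are hard. A further restriction is that a Houdayer move only redistributes excitations between two replicas. The selection of good excitations is left to the temperature exchanges, each of which makes one binary decision. GHB instead decides the orientation of all clusters at once, from their free energies at the target temperature.

The table gives the number of sweeps needed to reach equilibrium. All algorithms are granted the same perfect reservoir, and $c>0$ is a constant.

| Couplings | Reservoir → target | Plain PT | PTHR | GHB |
|---|---|---|---|---|
| Gaussian | $T_L\to T'\le T_L/(6\ln L)$ | $\ge e^{cL^{3/2}/\ln^2L}$ | $\ge cL^{3/2}/\ln^2L$ | $O(\ln L)$ |
| Layered | $2\to0.2$ | $\ge e^{L}$ | $\ge e^{L}$ | $O(L)$ |

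These results are asymptotic and do not establish a new size record. For ordinary Gaussian samples at $T=0.2$, we prove only that adding GHB never increases the equilibration error.

## 2. Model and observables

We consider a periodic cubic lattice with $V=L^3$ sites and $3V$ bonds. For a bond $e=\langle i,j\rangle$ we write $\sigma_e=\sigma_i\sigma_j$, so that

$$\mathcal H(\sigma)=-\sum_e J_e\sigma_e .$$

Except in Section 5, the $J_e$ are independent standard Gaussians. We identify $\sigma$ with $-\sigma$. The Boltzmann measure is $\pi_T$, and $\pi_0$ is concentrated on the ground state.

We measure equilibration by the total variation distance $\|\mu-\pi_T\|=\max_A|\mu(A)-\pi_T(A)|$, which controls all bounded observables. Throughout, $L$ is large. A property of *typical* samples is one whose probability tends to one as $L\to\infty$. Costs are in sweeps, that is, in units of order $V$ operations. Reading a configuration counts as one sweep.

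A *cut* is the set of bonds on which the $\sigma_e$ of two configurations differ. Flipping a cut means reversing $\sigma_e$ on it.

PTHR keeps two replicas at each temperature of a grid. Its elementary step has four parts [6]:

1. Every configuration receives ten Metropolis sweeps.
2. The two replicas $a,b$ at a temperature undergo an all-cluster update (ACU). Each connected region of constant $q_i=\sigma_i^{(a)}\sigma_i^{(b)}$ is reversed in both, independently with probability $1/2$.
3. Exchanges between neighbouring temperatures are attempted.
4. The configurations at the highest temperature are replaced from the reservoir.

Our lower bounds hold whichever temperatures receive the ACU. A reservoir is *perfect* if it returns independent, exactly equilibrated configurations. In Sections 4 and 5, all configurations are initially drawn from it.

## 3. Description of the algorithm

GHB takes a configuration $\sigma$, a temperature $T$, and $k$ configurations called *guides*. The guides may come from any temperature and need not be equilibrated. The update has three steps.

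*Cluster construction.* A bond is *locked* if $\sigma_e$ has the same value in all guides, and *free* otherwise. Clusters are the components of the lattice connected by locked bonds. A free bond always joins two different clusters, because relative orientations inside a cluster are the same in all guides. For $k=2$ these are Houdayer's clusters.

Multiplying the spins of $\sigma$ in cluster $C$ by $\eta_C=\pm1$ gives

$$\mathcal H=\text{const}-\sum_{\{C,C'\}}K_{CC'}\,\eta_C\eta_{C'},\qquad K_{CC'}=\sum_{e\text{ joining }C,C'}J_e\sigma_e .$$

Two clusters are neighbours in the *cluster graph* if a bond with $J_e\ne0$ joins them.

*Decimation.* While some cluster has at most two neighbours, sum over its sign and remove it. If it has two, with couplings $K_1$ and $K_2$, join them and add

$$T\operatorname{artanh}\big[\tanh(K_1/T)\tanh(K_2/T)\big]$$

to their coupling. At $T=0$ take the limit. The order of removal is chosen from the graph alone. The clusters that remain form the *core*.

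*Reconstruction.* Set $\eta=1$ on the core. Restore the other clusters in reverse order, drawing each sign by heat bath with the couplings it had when it was removed.

The first step costs $O(k)$ sweeps and is needed once per set of guides. The other two cost $O(1)$ sweeps. If the cluster graph has treewidth at most two, in particular if it is a tree, the core is empty. Indeed, such graphs always have a vertex of degree at most two, and decimation preserves the class.

**Proposition 1.** *Fix any couplings and any guides. Let $x(\sigma)$ record the locked bond variables and the relative orientations of the core spins. GHB satisfies detailed balance with respect to $\pi_T$. If its input has law $\mu$, its output has a law $\mu'$ with*

$$\|\mu'-\pi_T\|=\|\mu\circ x^{-1}-\pi_T\circ x^{-1}\|\le\|\mu-\pi_T\| .$$

*Proof.* The configurations sharing the value $x(\sigma)$ are those obtained by reversing clusters outside the core. Decimation is exact, so the output is drawn from $\pi_T(\,\cdot\,|x(\sigma))$. This gives detailed balance. Moreover, $\mu'(\sigma)-\pi_T(\sigma)=[\mu(x)-\pi_T(x)]\,\pi_T(\sigma|x)$ with $x=x(\sigma)$. Summing absolute values gives the equality. The inequality holds because taking a marginal cannot increase the distance. ∎

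To combine the two methods, run PTHR twice independently. Take the guides from the second run, and apply GHB to a copy of each configuration measured in the first. The cost grows by at most a constant factor. By Proposition 1, the error is no larger than that of PTHR for every sample, temperature and run length. Only the variables $x$ still have to be equilibrated by PTHR.

## 4. Comparison with other algorithms

We now study the cold end of the temperature grid. Define

$$T_L=\frac{1}{\sqrt V\,\ln^2V}.$$

**Theorem 2.** *There is a constant $c>0$ such that the following holds for typical Gaussian samples, with a perfect reservoir at $T_L$ and any target $0\le T'\le T_L/(2\ln V)$.*

*(i) Draw $k=\lceil7\ln V\rceil$ guides from the reservoir and apply GHB at $T'$ to the first. On average over the guides, the output is within $3L^{-4}$ of $\pi_{T'}$.*

*(ii) Run PTHR on any grid in $(0,T_L]$ for at most $cVT_L$ sweeps in total. The configuration at any given grid position is at distance $1-o(1)$ from $\pi_{T'}$.*

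*(iii) For plain PT and for PA, the conclusion of (ii) holds up to $\exp(cVT_L/10)$ sweeps.*

*With $k=V$ guides, (i) holds for all $T'\le T_L$, with error $2/L$.*

The speedup over PTHR is therefore at least of order $L^{3/2}/\ln^3L$, however its grid is tuned.

### 4.1. The Boltzmann measure below $T_L$

Part (i) rests on the following result, proved in the Appendix. We write $E(W)$ for the energy needed to flip a cut $W$ in the ground state.

**Theorem 3.** *Let $T>0$. With probability at least*

$$1-1440\,VT^2\ln^3V-4LT\ln V \tag{1}$$

*there is a family of fewer than $L^2$ non-empty cuts, called walls, with two properties.*

*(a) The walls are disjoint, and every cut contained in their union is a union of walls.*

*(b) Let $\rho_{T'}$ be the law obtained from the ground state by flipping each wall independently with probability $1/(1+e^{E(W)/T'})$. Then $\|\pi_{T'}-\rho_{T'}\|\le13V^{-2}$ for all $0\le T'\le T$.*

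At $T=T_L$ the probability (1) tends to one. The system is then an ideal gas of two-level excitations, as in droplet theory [16], and the same excitations describe it down to $T=0$. The number of thermally active walls at $T_L$ is still $L^{3/2-o(1)}$, by the construction in Section 4.3. No picture of the spin-glass phase is assumed.

### 4.2. The cost of GHB

We prove (i). By Theorem 3(b), we may replace the guides by independent draws from $\rho_{T_L}$ and the target by $\rho_{T'}$. The total error of this replacement is at most $13(k+1)V^{-2}$.

The free bonds then form the $r$ walls on which the guides do not all agree. Up to a global reversal, reversals of clusters correspond one to one to cuts made of free bonds. By (a) there are $2^r$ such cuts, so there are $r+1$ clusters.

Two bonds of one wall belong to the same such cuts, hence to the boundaries of the same clusters. They therefore join the same two clusters. The cluster graph is connected, with $r+1$ vertices and at most $r$ edges, so it is a tree.

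The core is thus empty. GHB draws the $r$ walls exactly as in $\rho_{T'}$ and leaves each other wall in the state shared by the guides. Let $u_W$ and $u'_W$ be the flip probabilities at $T_L$ and $T'$, so that $u'_W\le u_W\le1/2$. The average error is at most

$$13(k+1)V^{-2}+\sum_W\big[u_W^k+(1-u_W)^k\,u'_W\big]. \tag{2}$$

Take $k=\lceil7\ln V\rceil$ and $T'\le T_L/(2\ln V)$. Then $u_W^k\le V^{-2}$. If $u_W\ge1/4$, then $(1-u_W)^k\le V^{-2}$. If $u_W<1/4$, then $e^{-E(W)/T_L}<1/3$, so $u'_W\le3^{-2\ln V}\le V^{-2}$. With fewer than $L^2$ walls, (2) is at most $3L^{-4}$.

For $k=V$ and any $T'\le T_L$, the bound $(1-u)^ku\le1/k$ shows that (2) is at most $2/L$. ∎

Theorem 3 also bears on the question, raised in Ref. [6], of whether $T>0$ is harder than $T=0$. Suppose a ground-state solver is available. Compute the ground state and, for each bond, the cheapest excitation that flips it. Keep those with $e^{-E/T_L}>13V^{-2}$.

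By Eq. (A.3) and Section A.4, these are exactly the walls above that threshold. The omitted walls have total flip probability at most $13L^{-4}$. Hence $3V+1$ ground-state computations on the same lattice suffice to sample at every $T'\le T_L$ with error $O(L^{-4})$. Theorem 2(i) gives the converse reduction, from sampling at $T_L$ to the ground state.

### 4.3. The cost of PT, PA and PTHR

We prove (ii) and (iii), writing $T=T_L$. The idea is to exhibit many two-level systems that Metropolis cannot flip.

A box of $4\times3\times3$ sites consists of an interior dimer and a connected shell. Call it a *trap* if:

- the dimer bond and all bonds within the shell, which we call strong, lie in $[100,101]$;
- the 10 dimer–shell bonds and the 66 bonds leaving the box lie in $[-1,1]$;
- the 10 dimer–shell couplings have a sum $h\in[T/2,T]$.

A box is a trap with probability at least a constant times $T$. Boxes on a superlattice of spacing 5 involve disjoint sets of bonds. For small enough $c$, a typical sample therefore contains $M=\lceil cVT\rceil$ such traps, which we fix.

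*Traps are rigid.* If a strong bond is unsatisfied, setting the 36 spins of its box to $+1$ lowers the energy by at least $200-152=48$. At temperatures up to $T$, this event thus has probability at most $2^{36}e^{-48/T}$ per trap. If all strong bonds are satisfied, Metropolis accepts a flip in the box with probability at most $e^{-190/T}$. The ACU cannot break a bond that is satisfied in both replicas.

A run of $S$ sweeps uses at most $S$ reservoir draws, and $M=o(1/T)$. For $S\le e^{M/10}$ we may therefore condition all draws on satisfied strong bonds and suppress Metropolis flips in the traps. This changes probabilities by $o(1)$.

Each trap now carries a bit $b=\pm1$, the orientation of the dimer relative to the shell, with energy $-hb$. In the reservoir these bits are independent, and

$$P(b=-1)\ge\frac1{1+e^2}>\frac19 .$$

Under $\pi_{T'}$, all $M$ bits equal $+1$ with probability $1-o(1)$, since $e^{-2h/T'}\le V^{-2}$. Call this event $\mathcal A$.

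*PT and PA.* Exchanges and resampling move or copy whole configurations. Every configuration thus carries the bits of a single reservoir draw, and $P(\mathcal A)\le S(8/9)^M$. This tends to zero for $S\le e^{M/10}$, which proves (iii). The mechanism is the known failure of tempering on states that are rare at high temperature [17].

*PTHR.* Consider one trap during an ACU. If its bits agree in the two replicas, the dimer and the shell belong to one cluster and the bits do not change. If they differ, the dimer is a cluster by itself, and the bits are exchanged with probability $1/2$. In both cases, the ACU exchanges the two bits according to an independent fair coin.

Fix all these coins. A run of $S$ sweeps makes at most $S/10$ exchange attempts, so there are at most $2^{S/10}$ sequences of acceptances and rejections. For a fixed sequence, the final bit of each trap is copied from a fixed reservoir draw. The final bits are then independent, and $\mathcal A$ has probability at most $(8/9)^M$. A union bound over sequences gives

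$$P(\mathcal A)\le2^{S/10}(8/9)^M ,$$

which tends to zero for $S\le M$. This proves (ii). ∎

## 5. Temperature chaos and the hard samples

The hardest samples of Ref. [6] are those whose dominant state changes with temperature. We now compare the algorithms in a solvable ensemble with this property, over the same range $0.2\le T\le2$. The chaos has the usual origin, namely cancellations in a sum of many temperature-dependent couplings [18,19].

Let $L$ be even. In the even horizontal planes, called *sheets*, all couplings equal $L^4$. In the odd planes they vanish. Vertical couplings are independent standard Gaussians, except that those between planes $L-1$ and $0$ vanish. Consecutive sheets thus interact through a layer of $L^2$ spins.

**Theorem 4.** *Consider typical layered samples, with a perfect reservoir at $T=2$. GHB with $L$ guides, applied to a reservoir configuration, gives an output within $o(1)$ of $\pi_{0.2}$ in $O(L)$ sweeps. PT and PTHR, on any grid in $[0.2,2]$, remain at distance $1-o(1)$ from $\pi_{0.2}$ for $e^L$ sweeps.*

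*Proof.* Typically all vertical couplings have modulus at most $A=3\sqrt{\ln V}$. For $T\le2$, comparison with the all-plus configuration shows that some sheet is non-uniform with probability at most $2^Ve^{-L^4+VA}\le e^{-L^4/2}$. Metropolis flips a spin of a uniform sheet with probability at most $e^{-L^4}$, and the ACU keeps sheets uniform. Up to an error $o(1)$, we may condition the reservoir on uniform sheets and suppress these flips.

*GHB.* In a reservoir configuration, a spin of an odd plane takes either value with conditional probability at least $1/(1+e^{2A})=L^{-o(1)}$. With probability $1-o(1)$, every bond touching an odd plane is therefore free among $L$ guides. The clusters are the sheets and the single spins of the odd planes. Their graph has treewidth two, so the core is empty. The output has law $\pi_{0.2}$ conditioned on uniform sheets.

*A chaotic layer exists.* Let $b$ be the relative orientation of two consecutive sheets. Let $a_i,a'_i$ be the two couplings of spin $i$ between them. Summing over these spins gives $b$ a weight $e^{b\Phi(T)}$, with

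$$\Phi(T)=\sum_{i=1}^{L^2}\phi_T(a_i,a'_i),\qquad \phi_T(a,a')=\operatorname{artanh}\big[\tanh(a/T)\tanh(a'/T)\big].$$

The summands are independent and centred, with finite variance. The functions $\phi_{0.2}$ and $\phi_2$ are not proportional: along $a=a'$, their ratio tends to 100 at zero and to 10 at infinity. Hence $(\Phi(2),\Phi(0.2))/L$ converges to a non-degenerate Gaussian vector, and the event

$$\Phi(2)\le-L,\qquad\Phi(0.2)\ge L$$

has a positive limiting probability. The $L/2-1$ layers are independent, so typically one of them satisfies it. Fix such a layer.

A reservoir draw has $b=+1$ with probability at most $e^{-2L}$, whereas $\pi_{0.2}(b=+1)\to1$. Also, $P(|a_i-a'_i|\ge1)>0.47$. Typically, then, every layer has at least $L^2/4$ spins with $|a_i-a'_i|\ge1$.

*The ACU cannot create the missing state.* Suppose both replicas have $b=-1$. The two sheets then have the same overlap. Relative to the lower sheet, spin $i$ feels the field $a_i-a'_i$ in both replicas.

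If this field has modulus at least one, the last Metropolis sweep leaves the spin aligned with it with probability at least $1-e^{-1}$. Given the past, these events are independent over spins and replicas. A spin aligned in both replicas has the same overlap as the sheets and joins them into one cluster. The ACU therefore changes $b$ with probability at most

$$\big[1-(1-e^{-1})^2\big]^{L^2/4}\le e^{-L^2/8}.$$

Temperature exchanges only permute configurations. Hence $b=+1$ appears within $e^L$ sweeps with probability at most $e^L(e^{-2L}+e^{-L^2/8})\to0$. ∎

None of the guides contains the state that dominates at $T=0.2$. They only reveal which spins move together, and GHB computes the relative free energy at the target temperature.

## 6. Conclusions

An exact heat bath on multi-replica clusters can be added to PTHR at constant relative cost, without ever increasing the equilibration error. On typical Gaussian samples, it replaces the temperature grid below $T_L$. For targets below $T_L/(2\ln V)$, the gain is at least $L^{3/2-o(1)}$ over PTHR and stretched-exponential over PT and PA. In the layered ensemble it removes an exponential bottleneck caused by temperature chaos.

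There are two limitations. First, Theorem 2 starts from equilibrium at $T_L$, which still has to be reached by other means. Its constants give no guarantee at $L=16$, $T=0.2$. Second, Theorem 4 relies on rigid domains. In ordinary samples at fixed temperature, thermal excitations fragment the clusters and the core may be large. Whether GHB helps with the hard samples of Ref. [6] must be decided by simulation.

## Appendix. Technical details on the low-temperature measure

We prove Theorem 3. Two distinct bonds are *adjacent* if they share a plaquette, so there are $18V$ adjacent pairs. Connectedness of sets of bonds refers to this adjacency.

A set of bonds is *closed* if it meets every plaquette an even number of times. Cuts are closed, and so are the components of a closed set. A closed set that is not a cut has odd intersection with all $L^2$ disjoint straight loops in some direction. Hence every closed set with fewer than $L^2$ bonds is a cut.

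### A.1. One-bond and two-bond estimates

Let $m_e$ be the $\pi_T$-probability of the less likely value of $\sigma_e$. For an adjacent pair $(e,f)$, let $p_1\ge p_2\ge p_3\ge p_4$ be the probabilities of the four patterns $(\sigma_e,\sigma_f)$. For $x,y>0$, the probability $\mathbb P$ over the couplings satisfies

$$\mathbb P(m_e\ge e^{-x})\le0.4\,Tx,\qquad \mathbb P(p_2\ge e^{-x},\ p_3\ge e^{-y})\le T^2xy. \tag{A.1}$$

The first bound is a positive-temperature form of the standard flexibility estimate [20]. The second plays the role of Minami's estimate for random operators [21].

For the first, fix all couplings except $J_e$. The log-odds of $\sigma_e$ equal $2J_e/T$ plus a constant and must lie in $[-x,x]$. This confines $J_e$ to an interval of length $Tx$, and the Gaussian density is below $0.4$.

For the second, fix all couplings except $J_e$ and $J_f$. A pattern $v$ has probability proportional to $w_v\exp[v\cdot(J_e,J_f)/T]$, where $w_v$ does not depend on $J_e,J_f$. There are 24 choices for the three leading patterns $v_1,v_2,v_3$. For each choice, the event requires

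$$0\le\ln(p_1/p_2)\le x,\qquad0\le\ln(p_1/p_3)\le y .$$

These logarithms are affine in $(J_e,J_f)$. Their Jacobian has modulus $4/T^2$, because $v_1,v_2,v_3$ are corners of a square of side 2. The allowed region has area $T^2xy/4$, and the Gaussian density is at most $1/2\pi$. Since $24/8\pi<1$, the bound follows.

Let $N(n)$ count the adjacent pairs with $p_2\ge V^{-4}$ and $p_3\ge V^{-5n}$. We assume from now on that

$$\#\{e:m_e\ge V^{-3}\}<L^2,\qquad N(n)<n\quad(1\le n\le V). \tag{A.2}$$

By (A.1) and Markov's inequality, the first condition fails with probability at most $4LT\ln V$. Likewise, $\mathbb P(N(2^{j+1})\ge2^j)\le720\,VT^2\ln^2V$. Since $N$ is non-decreasing, the second condition follows from excluding these events for at most $2\ln V$ values of $j$. This gives the probability (1). The rest of the proof concerns a fixed sample.

### A.2. Construction of the walls

There are only $3V$ numbers $m_e$. We can therefore choose $\lambda\in[V^{-3},2V^{-3}]$ such that none lies in $(\lambda-V^{-4}/4,\lambda)$. A bond is *soft* if $m_e\ge\lambda$, and *stiff* otherwise. The *walls* are the components of the set of soft bonds. Together they contain fewer than $L^2$ bonds.

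Consider an adjacent pair $(e,f)$ with $f$ soft. Each value of $\sigma_f$ occurs in a pattern of probability at least $V^{-3}/2$, so $p_2\ge V^{-4}$. Since $N(1)=0$, we have $p_3<V^{-5}$. The pair thus has two *usual* patterns, which differ at $f$, and two *unusual* ones, of total probability at most $2p_3$.

If the usual patterns also differ at $e$, then $|m_e-m_f|<2V^{-5}$, and $e$ is soft by the choice of $\lambda$. If they agree at $e$, then $m_e<2V^{-5}$ and $e$ is stiff.

Call a configuration *regular* if every adjacent pair containing a soft bond shows a usual pattern. Irregular configurations have probability at most $36V^{-4}$. In a regular configuration, one bond of a wall determines the whole wall, and the stiff bonds adjacent to it take their majority values.

Both states of a wall occur in regular configurations, each with probability at least $V^{-3}-36V^{-4}\ge V^{-3}/2$. The wall is a component of the cut separating two such configurations. It is therefore closed and, being small, is itself a cut.

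Let $R$ be the set of regular configurations in which all stiff bonds take their majority values. Then $\pi_T(R)\ge1-36V^{-4}-6V^{-2}\ge1/2$. The members of $R$ are obtained from any one of them by flipping arbitrary sets of walls.

Let $\sigma^*$ minimize the energy in $R$; we show below that it is the ground state. For a cut $B$, put

$$E(B)=2\sum_{e\in B}J_e\sigma^*_e,\qquad z(B)=e^{-E(B)/T}.$$

Every wall has $z(W)\le1$. With energies measured from $\sigma^*$, the partition function satisfies $Z\le2\prod_W[1+z(W)]$.

### A.3. All other excitations are negligible

Split the cut separating a configuration from $\sigma^*$ into components. Each component that is a cut is a *piece*. The union of the remaining components, if there are any, is also a cut and counts as one piece. A cut is *foreign* if it is a piece of some configuration and is not a wall. We claim that

$$\sum_{B\text{ foreign}}z(B)\le13V^{-2}. \tag{A.3}$$

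It is not enough to know that foreign pieces are rare at $T$. A piece could have negative energy and still be rare, because it destroys the entropy of the walls it touches. That would be temperature chaos, and (A.2) is designed to exclude it.

Let $n(B)$ be the number of walls that meet $B$ or are adjacent to it. Flipping $B$ together with any set of the other walls gives a configuration in which $B$ is a piece. The bound on $Z$ then yields

$$z(B)\le2^{\,n(B)+1}\,\pi_T(B\text{ is a piece}). \tag{A.4}$$

A piece with $n(B)=0$ consists of stiff bonds taking their minority values. The expected number of such pieces is at most $3V\cdot2V^{-3}=6V^{-2}$.

Now let $B$ be foreign with $n(B)=n\ge1$, and let $W$ be one of the walls it touches. Take a component $B'$ of $B$ that touches $W$. We have $B'\ne W$, since otherwise $B'$ would be a cut and $B$ would equal $W$. There are two cases.

- If $B'\not\subset W$, some bond $e\in B'\setminus W$ is adjacent to a bond $f\in W$. The bond $e$ is stiff and flipped.
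- If $B'\subsetneq W$, some $e\in B'$ is adjacent to some $f\in W\setminus B'$. Then $e$ is flipped and $f$ is not.

In both cases, the pair $(e,f)$ shows an unusual pattern whenever $B$ is a piece. Different walls give different pairs, because walls are not adjacent to each other.

These $n$ pairs all have $p_2\ge V^{-4}$. As $N(n)<n$, at least one of them has $p_3<V^{-5n}$. In a given configuration, an adjacent pair meets at most one piece. The expected number of foreign pieces with $n(B)=n$ is therefore at most $18V\cdot2V^{-5n}$. Inserting these bounds into (A.4) gives

$$\sum_{B\text{ foreign}}z(B)\le12V^{-2}+72V\sum_{n\ge1}(2V^{-5})^n\le13V^{-2},$$

which is (A.3).

### A.4. End of the proof

By (A.3), every foreign piece has positive energy. Walls have non-negative energy, and energies add over pieces. Hence $\sigma^*$ is the ground state, which is almost surely unique.

For $0<T'\le T$, removing a piece $B$ is an injective map that lowers the energy by $E(B)$. This Peierls argument gives

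$$\pi_{T'}(B\text{ is a piece})\le e^{-E(B)/T'}\le z(B). \tag{A.5}$$

Every configuration outside $R$ has a foreign piece, so $\pi_{T'}(R)\ge1-13V^{-2}$. Conditioned on $R$, the measure $\pi_{T'}$ is exactly $\rho_{T'}$. The case $T'=0$ is immediate. This proves (b).

For (a), a cut contained in the union of the walls meets each wall $W$ in a closed set $C$. Suppose that $C$ is neither empty nor all of $W$. The components of $C$ and of $W\setminus C$ are closed, smaller than $L^2$, and different from every wall. They are thus foreign, and (A.3) gives

$$z(W)=z(C)\,z(W\setminus C)\le169V^{-4}.$$

On the other hand, $W$ is a piece of every regular configuration in which it is flipped. Equation (A.5) then gives $z(W)\ge V^{-3}/2$, a contradiction for large $L$. This proves (a). ∎
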